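\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

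\begin{document}

\title{Symmetric spaces and volumes of geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Vanhecke asked to what extent a Riemannian manifold is
determined by the volumes of its small geodesic balls. We show that
these volumes do not distinguish symmetric spaces from one another,
even Einstein ones, and we find all the coincidences among compact Lie
groups and their duals. We also prove the Gray--Vanhecke volume
conjecture for compact naturally reductive spaces, and for their
products with symmetric spaces and naturally reductive nilmanifolds.
\end{abstract}

\maketitle
{\scriptsize \tableofcontents}

\section*{Introduction.}

In \cite{GV}, Gray and Vanhecke asked how much of the geometry of a
Riemannian manifold $M$ can be recovered from the volumes of its small
geodesic balls. Let $n=\dim M$, and let $\omega_n$ be the volume of
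the unit ball of $\R^n$. The ball with center $o$ and small radius $r$
has volume
\begin{equation}\label{eq:expansion}
V(r)=\omega_n r^n\Big(1-\frac{\tau}{6(n+2)}\,r^2+\cdots\Big),
\end{equation}
where $\tau$ is the scalar curvature at $o$. If $M$ is homogeneous, we
call the germ of $V$ at $r=0$ the \emph{volume function} of $M$.

The volume function does not tell whether $M$ is symmetric, because
some non symmetric Damek--Ricci spaces \cite{DR} have the volume
function of a quaternionic hyperbolic space (see \cite{AS}). As far as
we know, it was not known whether it distinguishes the symmetric
spaces from one another. \emph{We prove that it does not}, and we
describe exactly what it retains of a compact Lie group or of its non
compact dual.

\medskip
\noindent{\bf Spaces of group type.}
Let $\fu$ be a compact Lie algebra with an invariant scalar product.
We denote by $U$ the corresponding simply connected group, with its
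bi-invariant metric, and by $U^*$ the simply connected symmetric space
with the opposite curvature tensor. If $\fu$ is semisimple, then
$U^*=U_\C/U$. A \emph{space of group type} is a Riemannian product
$M=U_1\times U_2^*$. Thus $M$ is a simply connected symmetric space
whose irreducible factors are lines, or are of type II or IV in the
sense of \cite{Helgason1}.

Choose positive roots for $\fu_1\oplus\fu_2$, and let $\rho$ be their
half sum. The \emph{weights} of $M$ are the positive numbers
$(\alpha,\rho)$, one for each positive root $\alpha$. They form a
multiset $\CW(M)$. For instance, the sphere $S^3(\kappa)$ and the
hyperbolic space $H^3(-\kappa)$, of curvatures $\kappa$ and $-\kappa$,
have the single weight $2\kappa$. In subsection \ref{sec:same} we
prove:

\begin{theorem}\label{theo:group}
Two spaces of group type have the same volume function if and only if
they have the same dimension, the same scalar curvature and the same
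multiset of weights. If in addition both have non positive curvature,
their balls of radius $r$ have the same volume for every $r>0$.
\end{theorem}

\begin{example}\label{ex:nine}
Normalize the metric of $SL_3(\C)/SU(3)$ so that its weights are
$2,2,4$. For every $r>0$, the balls of radius $r$ have the same volume
in
$$
SL_3(\C)/SU(3)\times\R \qquad\text{and}\qquad
H^3(-1)\times H^3(-1)\times H^3(-2).
$$
\end{example}

\medskip
\noindent{\bf Einstein metrics.}
Example \ref{ex:nine} uses the freedom of scaling the factors
separately. Coincidences remain when this freedom is removed, and they
can be listed. Let $\fg$ be a complex semisimple Lie algebra. We give
its compact form $\fu$ the scalar product $-B$, where $B$ is the
Killing form, and we write $U(\fg)$ and $U(\fg)^*$ for the two spaces
obtained. Up to homothety, these are the non flat Einstein spaces of
group type. Let $\Gamma$ be the free abelian group on the isomorphism
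classes of complex simple Lie algebras, and let $[\fg]\in\Gamma$ be
the sum of the simple ideals of $\fg$. We set
\begin{align}
R_k&=D_{k+1}+C_{k-1}-A_{2k-1}-A_1\qquad(k\geq3),\label{eq:Rk}\\
R&=E_6+G_2+C_2-D_7-A_2-A_1.\label{eq:R}
\end{align}
In section \ref{sec:einstein} we prove:

\begin{theorem}\label{theo:einstein}
The groups $U(\fg)$ and $U(\fg')$ have the same volume function if and
only if $[\fg]-[\fg']$ is an integral linear combination of $R$ and of
the $R_k$. The same criterion holds for $U(\fg)^*$ and $U(\fg')^*$.
\end{theorem}

\begin{example}
With their Killing metrics, the groups $Spin(8)\times Sp(2)$ and
$SU(6)\times SU(2)$, of dimension $38$, have the same volume function.
So do the groups $E_6\times G_2\times Sp(2)$ and
$Spin(14)\times SU(3)\times SU(2)$, of dimension $102$.
\end{example}

On the other hand, an irreducible space of group type is determined by
its volume function among the spaces of group type (corollary
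\ref{cor:irreducible}).

\medskip
\noindent{\bf The volume conjecture.}
The best known case of the question is the conjecture of \cite{GV}:
\emph{if $V(r)=\omega_nr^n$ for all centers and all small $r$, then
$M$ is flat}. Gray and Vanhecke proved it in dimension at most $3$,
for semidefinite Ricci curvature, for conformally flat metrics and in
several other cases. It is also known for semi-symmetric spaces
\cite{CV}; see \cite{Park} for results in dimension $4$. These proofs
use the first few coefficients of (\ref{eq:expansion}). Products of
homogeneous spaces show the limits of this method: Kowalski
\cite{Kowalski}, improving on \cite{GV}, found a non flat one for
which $V(r)=\omega_nr^n(1+O(r^{16}))$. In section \ref{sec:conjecture}
we use the whole series, and we obtain:

\begin{theorem}\label{theo:flat}
Let $M$ be locally isometric to a Riemannian product of naturally
reductive homogeneous spaces. Suppose that each factor is compact, or
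is a nilpotent Lie group with a left invariant metric, or is
symmetric. If the small balls of $M$ have volume $\omega_nr^n$, then
$M$ is flat.
\end{theorem}

The Ricci curvature of a compact factor may be indefinite and its
scalar curvature may have any sign, as the Berger spheres show.

\medskip
\noindent{\bf Gaussian means of the Jacobian.}
All the proofs replace the volume function by the mean $Z_M(t)$ of the
Jacobian of the exponential map for the Gaussian measure of variance
$t$. As a formal series, such a transform is the standard tool for
products \citelist{\cite{Gray}\cite{GV}\cite{Kowalski}}. We use the
fact that, for a naturally reductive space, it is an entire function
of exponential type, so that its zeros and its growth can be studied.
For a compact Lie group it is a product over the positive roots, by a
computation familiar in Chern--Simons theory (remark \ref{rem:CS}).

\medskip
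\noindent{\bf Scope of the results.}
We do not settle the volume conjecture in general, nor even for all
naturally reductive spaces. Likewise, our list of coincidences is
complete for spaces of group type only. We do not know whether the
other irreducible symmetric spaces give rise to further ones.

\section{Jacobians and Gaussian means.}

\subsection{Spaces of exponential type.}
Let $M$ be a connected homogeneous Riemannian manifold of dimension
$n$, and let $o\in M$. We denote by $J$, or $J_M$, the Jacobian of
$\exp_o$. It is a positive function near $0\in T_oM$, with $J(0)=1$,
and for small $r$ we have
\begin{equation}\label{eq:volume}
V(r)=\int_{|v|<r}J(v)\,dv .
\end{equation}

\begin{definition}
We say that $M$ is of exponential type if $J$ extends to an entire
function on $T_oM\otimes\C$ such that $|J(v)|\leq Ce^{C|v|}$ for some
constant $C$. In this case, for $t\in\C$, we set
\begin{equation}\label{eq:Z}
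Z_M(t)=(2\pi)^{-n/2}\int_{T_oM}J(\sqrt t\,v)\,e^{-|v|^2/2}\,dv .
\end{equation}
\end{definition}

The change of variable $v\to-v$ shows that the choice of the square
root does not matter.

\begin{lemma}\label{lem:Z}
Let $M$ and $M'$ be of exponential type.

i) The function $Z_M$ is entire, and $|Z_M(t)|\leq C'e^{C'|t|}$ for
some constant $C'$.

ii) If $V(r)=\omega_nr^n\sum_{k\geq0}a_kr^{2k}$, then
\begin{equation}\label{eq:coefficients}
Z_M(t)=\sum_{k\geq0}(n+2)(n+4)\cdots(n+2k)\,a_kt^k
=1-\frac{\tau}{6}\,t+\cdots
\end{equation}
In particular, $M$ and $M'$ have the same volume function if and only
if $\dim M=\dim M'$ and $Z_M=Z_{M'}$.

iii) The product $M\times M'$ is of exponential type, and
$Z_{M\times M'}=Z_MZ_{M'}$.
\end{lemma}
\begin{proof}
i) We have $C|t|^{1/2}|v|\leq C^2|t|+|v|^2/4$. Hence (\ref{eq:Z}) is an
even entire function of $\sqrt t$, with the stated bound.

ii) Let $m_k$ be the mean over the unit sphere of the homogeneous
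component of degree $2k$ of $J$. The components of odd degree have
mean zero. Formula (\ref{eq:volume}) gives $a_k=n\,m_k/(n+2k)$. The
Gaussian mean of $|v|^{2k}$ is $n(n+2)\cdots(n+2k-2)$, and the
coefficient of $t^k$ in $Z_M$ is $m_k$ times this number. This proves
(\ref{eq:coefficients}), the value of $a_1$ being given by
(\ref{eq:expansion}). The last assertion follows, since $n$ is the
order of vanishing of $V$ at $0$.

iii) We have $J_{M\times M'}(v,v')=J_M(v)J_{M'}(v')$.
\end{proof}

\subsection{Naturally reductive spaces.}\label{sec:natred}
Let $M=G/H$, where $G$ is a connected Lie group of isometries of $M$
and $H$ is the stabilizer of $o$. Suppose that $M$ is naturally
reductive with respect to an $H$-invariant decomposition
$\fg=\fh\oplus\fm$, and identify $\fm$ with $T_oM$. The only property
we need is that $\exp_o(X)=e^X\cdot o$ for $X\in\fm$ (see
\cite{KN}*{ch.~X}). Symmetric spaces are naturally reductive. Let
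$P:\fg\to\fm$ be the projection along $\fh$.

\begin{lemma}\label{lem:natred}
The space $M$ is of exponential type, and
\begin{equation}\label{eq:natred}
J(X)=\det\nolimits_{\fm}\Big(P\circ\int_0^1e^{-s\ad X}\,ds\Big).
\end{equation}
\end{lemma}
\begin{proof}
The differential of the exponential map of $G$ at $X$ is
$\int_0^1e^{-s\ad X}ds$, followed by the left translation by $e^X$
(see \cite{Helgason1}*{ch.~II, theorem 1.7}). Since $e^X$ acts on $M$
by an isometry, we obtain (\ref{eq:natred}) for small $X$. The right
hand side is entire, and it is bounded by $Ce^{C|X|}$ on
$\fm\otimes\C$.
\end{proof}

\section{Compact Lie groups and their duals.}

\subsection{The Gaussian mean for a Lie group.}
Let $\fu$ be a compact Lie algebra with an invariant scalar product,
and let $\ft$ be a maximal abelian subalgebra. We consider the roots
as real linear forms on $\ft$: the eigenvalues of $\ad X$ on the root
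spaces are the numbers $\pm i\alpha(X)$. We identify $\ft^*$ with
$\ft$. Let $W$ be the Weyl group, $\epsilon$ its sign character, and
$N$ the number of positive roots. We set $\varpi=\prod_{\alpha>0}\alpha$.
Weyl's denominator formula reads
\begin{equation}\label{eq:weyl}
\delta(X):=\prod_{\alpha>0}\big(e^{\alpha(X)/2}-e^{-\alpha(X)/2}\big)
=\sum_{s\in W}\epsilon(s)\,e^{(s\rho,X)}\qquad(X\in\ft).
\end{equation}

The Jacobi operator of $U$ in the direction $X$ is
$-\frac14(\ad X)^2$, and that of $U^*$ is its opposite. Both are
parallel along the geodesic. Solving the Jacobi equation, we see that
$J_U$ and $J_{U^*}$ are invariant under the adjoint group, and that
\begin{equation}\label{eq:Jgroup}
J_{U^*}(X)=\prod_{\alpha>0}
\Big(\frac{\sh(\alpha(X)/2)}{\alpha(X)/2}\Big)^2
=\frac{\delta(X)^2}{\varpi(X)^2},\qquad J_U(X)=J_{U^*}(iX)
\end{equation}
for $X\in\ft$.

\begin{proposition}\label{prop:product}
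We have
\begin{equation}\label{eq:product}
Z_{U^*}(t)=\prod_{\alpha>0}
\frac{e^{t(\alpha,\rho)}-1}{t(\alpha,\rho)}
\qquad\text{and}\qquad Z_U(t)=Z_{U^*}(-t).
\end{equation}
\end{proposition}
\begin{proof}
Let $t>0$. Below, $c_1,c_2,c_3$ are constants independent of $t$. By
Weyl's integration formula for $\fu$, the integral of an invariant
function is proportional to the integral over $\ft$ of its product
with $\varpi^2$. Using (\ref{eq:Jgroup}) and (\ref{eq:weyl}), we get
\begin{align*}
Z_{U^*}(t)&=c_1t^{-N}\int_\ft\delta(\sqrt t\,X)^2e^{-|X|^2/2}\,dX\\
&=c_2t^{-N}\sum_{s,s'\in W}\epsilon(s)\epsilon(s')\,
e^{t|s\rho+s'\rho|^2/2}
=c_3t^{-N}e^{t|\rho|^2}\delta(t\rho).
\end{align*}
The last step uses
$|s\rho+s'\rho|^2/2=|\rho|^2+(s^{-1}s'\rho,\rho)$. Since
$|\rho|^2=\frac12\sum_{\alpha>0}(\alpha,\rho)$, the product form of
$\delta$ gives
$$
e^{t|\rho|^2}\delta(t\rho)
=\prod_{\alpha>0}\big(e^{t(\alpha,\rho)}-1\big).
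$$
The condition $Z_{U^*}(0)=1$ fixes $c_3$. This proves the first
formula for $t>0$, hence for all $t$. The second one follows from
(\ref{eq:Jgroup}).
\end{proof}

\begin{remark}\label{rem:CS}
The evaluation of this integral over $\ft$ is known: it is the matrix
integral for the Chern--Simons partition function of the $3$-sphere,
see Mari\~no \cite{Marino}. In that context, Mkrtchyan and Veselov
\cite{MV} express the generating function of the numbers
$(\alpha,\rho)$ in terms of Vogel's parameters.
\end{remark}

\subsection{Spaces with the same volume function.}\label{sec:same}
Let $M$ be of group type. By lemma \ref{lem:Z} iii) and proposition
\ref{prop:product}, $Z_M$ is the product of an exponential $e^{ct}$ and
of the even functions $\sh(wt/2)/(wt/2)$, for $w\in\CW(M)$. Formula
(\ref{eq:coefficients}) gives $c=-\tau/6$, so that
\begin{equation}\label{eq:ZM}
Z_M(t)=e^{-\tau t/6}\prod_{w\in\CW(M)}\frac{\sh(wt/2)}{wt/2}.
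\end{equation}

\begin{proof}[Proof of theorem \ref{theo:group}]
By (\ref{eq:ZM}) and lemma \ref{lem:Z} ii), the data $n$, $\tau$,
$\CW(M)$ determine the volume function. Conversely, the volume
function determines $n$, $\tau$ and $Z_M$. If $Z_M$ has no zero, there
is no weight. Otherwise, its zeros of smallest modulus are
$\pm2\pi i/w$, where $w$ is the largest weight. We divide by the
corresponding factor of (\ref{eq:ZM}) and repeat the argument. This
recovers $\CW(M)$.

If $M$ has non positive curvature, $\exp_o$ is an analytic
diffeomorphism and (\ref{eq:volume}) holds for all $r>0$. Hence $V$ is
the restriction of an entire function, and it is determined by its
germ at $0$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $\fu$ be semisimple of rank $\ell$, with $N$ positive roots. For
every $r>0$, the balls of radius $r$ have the same volume in
$$
U^*\times\R^{N-\ell}\qquad\text{and}\qquad
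\prod_{\alpha>0}H^3\big(-(\alpha,\rho)/2\big).
$$
For small $r$, the same holds for $U\times\R^{N-\ell}$ and
$\prod_{\alpha>0}S^3\big((\alpha,\rho)/2\big)$.
\end{corollary}
\begin{proof}
All these spaces have dimension $3N$ and the same weights. By
(\ref{eq:coefficients}) and (\ref{eq:product}), their scalar curvature
is $-3\sum_{\alpha>0}(\alpha,\rho)$ in the first case, and the opposite
number in the second case.
\end{proof}

Example \ref{ex:nine} is the case $\fu=\mathfrak{su}(3)$. It shows
that the volume function does not determine the eigenvalues of the
Ricci tensor. However, it determines their sum of squares.

\begin{lemma}\label{lem:einstein}
For $M$ of group type, we have $|\Ric|^2=3\sum_{w\in\CW(M)}w^2$. If two
spaces of group type have the same volume function and one of them is
Einstein, then so is the other, with the same Einstein constant.
\end{lemma}
\begin{proof}
Both sides of the formula are additive for products, and they do not
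change when $U$ is replaced by $U^*$. So we may suppose that $M=U$,
with $\fu$ simple. Write $-B(X,X)=\lambda|X|^2$. The Ricci tensor is
$-B/4$, so that $\tau=\lambda n/4$ and $|\Ric|^2=\lambda\tau/4$.
Formulas (\ref{eq:coefficients}) and (\ref{eq:product}) give
$\tau=6|\rho|^2$. Therefore
$$
\sum_{\alpha>0}(\alpha,\rho)^2=-\frac12B(\rho,\rho)
=\frac{\lambda}{2}|\rho|^2=\frac{\lambda\tau}{12}=\frac13|\Ric|^2 .
$$
The last assertion follows from theorem \ref{theo:group}, because $M$
is Einstein if and only if $n|\Ric|^2=\tau^2$.
\end{proof}

\section{Einstein spaces of group type.}\label{sec:einstein}

\subsection{The weights of the simple Lie algebras.}\label{sec:tables}
Let $\fg$ be complex semisimple. For $x\in\Q$, let $m_\fg(x)$ be the
number of positive roots such that $2(\alpha,\rho)=x$, for the scalar
product defined by the Killing form. The map $\fg\to m_\fg$ is
additive, so it defines a homomorphism $m$ from $\Gamma$ to the group
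of functions on $\Q$.

\begin{lemma}\label{lem:kernel}
The groups $U(\fg)$ and $U(\fg')$ have the same volume function if and
only if $m_\fg=m_{\fg'}$. The same holds for their duals.
\end{lemma}
\begin{proof}
For $U(\fg)$ we have $n/4=\tau=3\sum_{\alpha>0}(\alpha,\rho)$. So the
weights determine $n$ and $\tau$, and theorem \ref{theo:group} applies.
For the duals, only the sign of $\tau$ changes.
\end{proof}

Thus we have to compute the kernel of $m$. Let $\fg$ be simple, with
dual Coxeter number $h^\vee$. Let $(\ ,\ )_0$ be the scalar product for
which the long roots have squared length $2$. It is $2h^\vee$ times
the one defined by the Killing form, so that
$$
2(\alpha,\rho)=(\alpha,\rho)_0/h^\vee .
$$
For each $\fg$ we give below an integer $L$, which we call its
\emph{level}, such that $m_\fg$ is supported in the set of fractions
$j/L$ with $0<j<L$. We write $\mu_\fg(j)=m_\fg(j/L)$. The symbol
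$[\,\cdot\,]$ around a condition means $1$ if it holds, and $0$
otherwise. The root data are those of the tables of \cite{Bourbaki}.

\medskip
{\bf Simply laced algebras.} Here $L$ is the Coxeter number, and
$(\alpha,\rho)_0$ is the height of $\alpha$. By Kostant
\cite{Kostant}, the number $\mu_\fg(j)$ of roots of height $j$ is the
number of exponents which are at least $j$. The algebra $A_{L-1}$
($L\geq2$) has level $L$, and
\begin{equation}\label{eq:A}
\mu_{A_{L-1}}(j)=L-j .
\end{equation}
The algebra $D_{k+1}$ ($k\geq3$) has level $L=2k$. Its exponents are
$1,3,\dots,2k-1$ and $k$, so that
\begin{equation}\label{eq:D}
\mu_{D_{k+1}}(j)=\lceil(L-j)/2\rceil+[\,j\leq k\,].
\end{equation}
The algebras $E_6$, $E_7$, $E_8$ have levels $12$, $18$, $30$. Their
exponents are
$$
(1,4,5,7,8,11),\quad(1,5,7,9,11,13,17),\quad(1,7,11,13,17,19,23,29).
$$

\medskip
{\bf Type $C$.} The algebra $C_{k-1}$ ($k\geq3$) has $h^\vee=k$ and
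level $L=2k$. The values of $j=2(\alpha,\rho)_0$ are the differences
$a-b$ with $1\leq b<a\leq k-1$, and the sums $a+b$ with
$1\leq b\leq a\leq k-1$. An integer $j<k$ occurs $k-1-j$ times as a
difference and $\lfloor j/2\rfloor$ times as a sum. An integer
$j\geq k$ occurs only as a sum, $k-\lceil j/2\rceil$ times. Hence
\begin{equation}\label{eq:C}
\mu_{C_{k-1}}(j)=\lfloor(L-j)/2\rfloor-[\,j<k\,].
\end{equation}

\medskip
{\bf Type $B$.} Let $k\geq5$ be odd. The algebra $B_{(k+1)/2}$ has
$h^\vee=k$ and level $L=2k$. The short roots give the values
$j=1,3,\dots,k$. The long roots give the sums and the positive
differences of two distinct such values, which are even. Hence
\begin{equation}\label{eq:B}
\mu_{B_{(k+1)/2}}(j)=[\,j\leq k\,]\qquad\text{for $j$ odd.}
\end{equation}

\medskip
{\bf Types $G_2$ and $F_4$.} The algebra $G_2$ has $h^\vee=4$ and level
$12$. The values of $j=3(\alpha,\rho)_0$ are $1,3,4,5,6,9$.

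The algebra $F_4$ has $h^\vee=9$ and level $18$. In the usual
coordinates $2\rho=(11,5,3,1)$. The values of $j=2(\alpha,\rho)_0$ are
\begin{align*}
&2,2,4,4,6,6,8,8,10,12,14,16&&\text{for the long roots,}\\
&1,1,2,3,4,5,5,6,7,9,10,11&&\text{for the short roots.}
\end{align*}

Each simple Lie algebra occurs exactly once in this list.

\subsection{The relations.}

\begin{proposition}\label{prop:relations}
The elements $R_k$ and $R$ of (\ref{eq:Rk}) and (\ref{eq:R}) are in the
kernel of $m$.
\end{proposition}
\begin{proof}
The sum of (\ref{eq:D}) and (\ref{eq:C}) is $L-j+[\,j=k\,]$. The term
$L-j$ is $\mu_{A_{2k-1}}(j)$. The function $m_{A_1}$ is equal to $1$ at
$1/2=k/L$, and to $0$ elsewhere. This proves the assertion for $R_k$.

The levels of the algebras which occur in $R$ divide $12$. The values
of $m_\fg(j/12)$ are the following.
$$
\begin{array}{c|ccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11\\ \hline
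E_6&6&5&5&5&4&3&3&2&1&1&1\\
G_2&1&0&1&1&1&1&0&0&1&0&0\\
C_2&0&1&0&1&0&1&0&1&0&0&0\\ \hline
D_7&7&6&6&5&5&4&3&2&2&1&1\\
A_2&0&0&0&2&0&0&0&1&0&0&0\\
A_1&0&0&0&0&0&1&0&0&0&0&0
\end{array}
$$
Each group of three rows has sum $(7,6,6,7,5,5,3,3,2,1,1)$.
\end{proof}

\subsection{Linear independence.}

\begin{proposition}\label{prop:independence}
The functions $m_\fg$, for $\fg$ simple and different from $E_6$ and
from the $D_{k+1}$ ($k\geq3$), are linearly independent.
\end{proposition}
\begin{proof}
Consider a non trivial linear relation between them. Let $L$ be the
largest level of an algebra with non zero coefficient. If $j$ is prime
to $L$, the algebras of level less than $L$ contribute $0$ at the point
$j/L$. We show that all the algebras of level $L$ have coefficient
zero, which is a contradiction.

The classical algebras of level $L$ under consideration are $A_{L-1}$,
the algebra $C_{k-1}$ if $L=2k$ with $k\geq3$, and the algebra
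$B_{(k+1)/2}$ if moreover $k$ is odd and $k\geq5$. We call them $A$,
$C$ and $B$.

\smallskip
\emph{First case: no exceptional algebra of level $L$ has a non zero
coefficient.} At $j=L-1$, the values of $\mu_A,\mu_C,\mu_B$ are
$1,0,0$. So $A$ has coefficient zero. If $B$ exists, then $j=k+2$ is
prime to $L$, and $\mu_B(k+2)=0$, $\mu_C(k+2)=(k-3)/2\neq0$. So in this
situation $C$ has coefficient zero. At most one of $B$ and $C$ remains,
and we eliminate it with $j=1$, since $\mu_B(1)=1$ and
$\mu_C(1)=k-2\neq0$.

This covers all levels other than $12$, $18$ and $30$.

\smallskip
\emph{Second case: $L=12$.} The algebras are $A_{11}$, $C_5$, $G_2$.
The values of $\mu$ are $(1,0,0)$ at $j=11$, $(5,2,0)$ at $j=7$, and
$(11,4,1)$ at $j=1$. So the three coefficients vanish.

\smallskip
\emph{Third case: $L=30$.} By (\ref{eq:A}), (\ref{eq:C}) and
(\ref{eq:B}), the restrictions of $\mu_A$, $\mu_C$, $\mu_B$ to
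$\{1,7,11\}$ are affine functions of $j$. The restriction of
$\mu_{E_8}$ takes the values $8,7,6$, and is not affine. So $E_8$ has
coefficient zero, and we are in the first case.

\smallskip
\emph{Fourth case: $L=18$.} Here we also use the points $14/18$ and
$16/18$. The only algebra of level less than $18$ which contributes at
these points is $A_8$. The values of $m_\fg(j/18)$ are the following.
$$
\begin{array}{c|cccc|cc}
j&17&13&11&7&14&16\\ \hline
A_{17}&1&5&7&11&4&2\\
E_7&1&2&3&5&1&1\\
C_8&0&2&3&4&2&1\\
F_4&0&0&1&1&1&1\\
B_5&0&0&0&1&1&1\\
A_8&0&0&0&0&2&1
\end{array}
$$
The first four columns show that the coefficients of
$A_{17},E_7,C_8,F_4,B_5$ are $s\cdot(2,-2,-3,1,-1)$ for some number
$s$. Let $s'$ be the coefficient of $A_8$. The column $j=14$ gives
$2s'=0$, and the column $j=16$ gives $-s+s'=0$. So $s=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:einstein}]
By lemma \ref{lem:kernel} and proposition \ref{prop:relations}, it
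remains to see that $R$ and the $R_k$ generate the kernel of $m$. Let
$\gamma$ be in this kernel. Subtracting a multiple of $R$, we may
suppose that $E_6$ does not occur in $\gamma$. Subtracting multiples of
the $R_k$, we may suppose that no $D_{k+1}$ occurs either. Then
$\gamma=0$ by proposition \ref{prop:independence}.
\end{proof}

\begin{corollary}\label{cor:irreducible}
Let $M$ and $M'$ be spaces of group type with the same volume function.
If $M$ is irreducible, then $M'$ is isometric to $M$.
\end{corollary}
\begin{proof}
We may suppose that $M$ is not a line. By lemma \ref{lem:einstein}, $M$
and $M'$ are Einstein with the same non zero constant. After a common
homothety, they are $U(\fg)$ and $U(\fg')$, or their duals, with $\fg$
simple and $\dim\fg=\dim\fg'$. Write
$$
\gamma:=[\fg]-[\fg']=bR+\sum_{k\geq3}b_kR_k ,
$$
and suppose that $\gamma\neq0$. Then $\fg$ is the only simple algebra
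with a positive coefficient in $\gamma$.

The coefficients of $E_6$, $G_2$, $A_2$ are $b$, $b$, $-b$. Hence $b>0$
is impossible. If $b<0$, then $\fg=A_2$ and $\fg'$ contains $E_6$,
which contradicts the equality of dimensions. So $b=0$. Now $D_{k+1}$
and $C_{k-1}$ both have coefficient $b_k$, so $b_k\leq0$ for all $k$.
For some $k$ we have $b_k<0$. Then $A_{2k-1}$ and $A_1$ both have a
positive coefficient, a contradiction.
\end{proof}

\section{The volume conjecture.}\label{sec:conjecture}

\subsection{Growth of the Gaussian mean.}
In this subsection, we study $Z_M(t)$ as $t\to+\infty$ for the three
kinds of factors of theorem \ref{theo:flat}. We use the notations of
subsection \ref{sec:natred}.

\begin{proposition}\label{prop:compact}
Let $M$ be compact, naturally reductive and not flat. Then
$Z_M(t)\to0$ as $t\to+\infty$.
\end{proposition}
\begin{proof}
The isometry group of $M$ is compact, so $\fg$ has a scalar product for
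which all the $\ad X$ are skew symmetric. For $X\in\fm$, the operator
$\int_0^1e^{-s\ad X}ds$ has norm at most $1$. By (\ref{eq:natred}), $J$
is bounded on $\fm$. Let $\Pi_X$ be the orthogonal projection on the
kernel of $\ad X$. Diagonalizing $\ad X$, we obtain
$$
\lim_{r\to+\infty}J(rX)=\det\nolimits_\fm(P\circ\Pi_X).
$$
By dominated convergence, it is enough to show that this limit is zero
for almost all $X\in\fm$.

Suppose that $\fh\neq0$. The projection $\Pi_X$ vanishes on the image
of $\ad X$, and in particular on the subspace $[\fh,X]$ of $\fm$. So
the limit is zero unless $[\fh,X]=0$. This condition defines a proper
subspace of $\fm$, because the isotropy representation is faithful.

Suppose that $\fh=0$. Then $\fm=\fg$, and the limit is zero unless $X$
is central. The center is a proper subspace, because $M$ is not flat.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $M$ be a nilpotent Lie group with a naturally reductive left
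invariant metric. Then $|Z_M(t)|$ is bounded by a polynomial for
$t>0$.
\end{proposition}
\begin{proof}
By Wilson \cite{Wilson}, the isometry group of $M$ is the semidirect
product of the group of left translations by a compact group of
automorphisms. Thus $\fg\subset\fn\rtimes\fk$, where $\fn$ is nilpotent
and $\fk$ is the Lie algebra of this compact group. The ideal $\fn$
acts by zero on $(\fn\rtimes\fk)/\fn$ and on the successive quotients
of its own descending central series. It follows that the eigenvalues
of $\ad X$ are purely imaginary, for all $X\in\fg$.

In a suitable unitary basis of $\fg\otimes\C$ we have $-\ad X=D+T$,
with $D$ diagonal and purely imaginary, and $T$ strictly upper
triangular. We have $\|T\|\leq2\|\ad X\|$. Expand $e^{s(D+T)}$ in powers
of $T$ by iterating Duhamel's formula. The exponentials of $D$ are
unitary and diagonal, and the terms with at least $\dim\fg$ factors $T$
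vanish. Hence
$$
\|e^{-s\ad X}\|\leq\sum_{j<\dim\fg}\frac{\|T\|^j}{j!}
\qquad(0\leq s\leq1).
$$
By (\ref{eq:natred}), $J$ has polynomial growth on $\fm$. The
proposition follows from (\ref{eq:Z}).
\end{proof}

The next statement is a form of the classical asymptotics of the volume
in a symmetric space of non compact type.

\begin{proposition}\label{prop:noncompact}
Let $M$ be a symmetric space of non compact type, of dimension $n$ and
rank $\ell$. There exist $a>0$ and $b>0$ such that
$Z_M(t)\sim a\,t^{(\ell-n)/2}e^{bt}$ as $t\to+\infty$.
\end{proposition}
\begin{proof}
Let $\fa^+\subset\fa$ be a Weyl chamber in a maximal flat. Let
$n_\alpha$ be the multiplicities of the restricted roots, and let
$\rho=\frac12\sum_{\alpha>0}n_\alpha\alpha$. In polar coordinates, the
Riemannian measure has a density proportional to
$\prod_{\alpha>0}\sh(\alpha(X))^{n_\alpha}$ on $\fa^+$ (see
\cite{Helgason2}*{ch.~I, theorem 5.8}). So there is $c>0$ such that,
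for $t>0$,
$$
Z_M(t)=c\,t^{-n/2}\int_{\fa^+}e^{-|X|^2/2t+2(\rho,X)}
\prod_{\alpha>0}\big(1-e^{-2\alpha(X)}\big)^{n_\alpha}\,dX .
$$
We substitute $X=2t\rho+\sqrt t\,Y$. This gives
$$
Z_M(t)=c\,t^{(\ell-n)/2}e^{2t|\rho|^2}
\int_\fa e^{-|Y|^2/2}\phi_t(Y)\,dY ,
$$
with $0\leq\phi_t\leq1$. Since $\rho$ is in the interior of $\fa^+$,
$\phi_t$ tends pointwise to $1$. We conclude by dominated convergence.
\end{proof}

\begin{corollary}\label{cor:exponential}
Let $M$ be a naturally reductive space which is compact, or nilpotent,
or symmetric of non compact type. If $Z_M(t)=e^{ct}$ with $c\geq0$,
then $M$ is flat and $c=0$.
\end{corollary}
\begin{proof}
By (\ref{eq:coefficients}), $c=-\tau/6$. The compact case follows from
proposition \ref{prop:compact}. In the nilpotent case, proposition
\ref{prop:nilpotent} gives $c=0$, that is $\tau=0$. By Milnor
\cite{Milnor}*{theorem 3.1}, a left invariant metric on a solvable
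group is flat or has negative scalar curvature. So $M$ is flat. The
last case cannot occur, by proposition \ref{prop:noncompact}, since
$\ell<n$.
\end{proof}

\subsection{Products.}

\begin{proof}[Proof of theorem \ref{theo:flat}]
The statement is local. A symmetric space is locally the product of a
Euclidean space, a compact symmetric space and a symmetric space of non
compact type. So we may suppose that $M=M_1\times\dots\times M_p$,
where each $M_i$ is as in corollary \ref{cor:exponential}. By lemmas
\ref{lem:Z} and \ref{lem:natred}, the hypothesis means that
$$
Z_{M_1}\cdots Z_{M_p}=1 .
$$
Each factor is entire, hence has no zero. By lemma \ref{lem:Z} i) and
Hadamard's factorization theorem, $Z_{M_i}(t)=e^{c_it}$. The numbers
$c_i$ are real, and their sum is zero. By corollary
\ref{cor:exponential}, none of them is positive. So they are all zero,
and the same corollary shows that each $M_i$ is flat.
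\end{proof}

\begin{remark}
The same argument shows that every naturally reductive factor of a
product of naturally reductive spaces with Euclidean volumes satisfies
$Z(t)=e^{-\tau t/6}$. The conjecture for all naturally reductive spaces
would follow if the Gaussian mean of a non flat one always had a zero.
We have not been able to prove this.
\end{remark}

\end{document}
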